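\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,cite,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sw}{\mathsf w}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title[Uniqueness for the primitive equations]{Uniqueness of weak solutions to the two-dimensional primitive equations with physical boundaries}
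\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that weak solutions of the two-dimensional viscous primitive equations with a no-slip bottom are unique for arbitrary $L^2$ initial data. The depth is only assumed to be Lipschitz and may vanish at the shores. In Lipschitz basins the result extends to the system with rotation, temperature and salinity. The pressure is controlled by a boundary cut-off of free width and Hardy's inequality. This makes a maximum principle available for the difference of two stream functions.
\end{abstract}

\maketitle

\section{Introduction}

Oceans and lakes are much wider than they are deep, and models of their circulation replace the vertical momentum equation by the hydrostatic balance. The result is the system of primitive equations. For a homogeneous fluid in a vertical section it reads
\begin{equation}\label{PE}
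\left\{\begin{aligned}
&u_t+(u^2)_x+(wu)_z-\Delta u+p_x=g,\\
&p_z=0,\qquad u_x+w_z=0.
\end{aligned}\right.
\end{equation}
Here $u$ and $w$ are the horizontal and vertical velocities, $p$ is the surface pressure and $g$ is a given force. The horizontal and vertical viscosities have been set equal to one by scaling.

We work in a closed basin
\[
\om=\{(x,z):\ 0<x<L,\ -h(x)<z<0\},
\]
whose depth $h$ is Lipschitz on $[0,L]$ and positive on $(0,L)$. Each end is a side wall if $h>0$ there, and a shore if $h=0$. Let $\Gamma_s=(0,L)\times\{0\}$ be the surface and $\Gamma_b=\p\om\setminus\Gamma_s$ the solid boundary. The fluid adheres to $\Gamma_b$ and is driven by a wind stress $\tau$:
\begin{equation}\label{BC}
\begin{gathered}
u=0\ \text{ on }\Gamma_b,\qquad u_z+\alpha u=\tau\ \text{ on }\Gamma_s,\\
(u,w)\cdot n=0\ \text{ on }\p\om,\qquad u|_{t=0}=u_0,
\end{gathered}
\end{equation}
where $\alpha\ge0$ is a constant. Consequently
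\[
\int_{-h}^0u\,dz=0,\qquad w=\sw(u):=\int_z^0u_x\,dz'.
\]
We write
\[
\fa(f,\chi)=\int_\om\na f\cdot\na\chi+\alpha\int_{\Gamma_s}f\chi,\qquad
\fb(U,f,\chi)=\int_\om f\,\big(U\chi_x+\sw(U)\chi_z\big).
\]
Smooth solutions obey the energy law
\begin{equation}\label{energy}
\frac12\int_\om u(t)^2+\int_0^t\fa(u,u)=\frac12\int_\om u_0^2+\int_0^t\Big(\int_\om gu+\int_{\Gamma_s}\tau u\Big).
\end{equation}
This law determines the natural function spaces. Functions on $\om$ are extended by zero to $\{z<0\}$, and we set $\om_T=\om\times(0,T)$ and
\begin{gather*}
H=\Big\{f\in L^2(\om):\int_{-h}^0f\,dz=0\text{ for a.e. }x\Big\},\qquad V=H\cap H^1(\{z<0\}),\\
\cV=H\cap C_c^\infty(\om\cup\Gamma_s),\qquad \cE_T=L^\infty(0,T;H)\cap L^2(0,T;V).
\end{gather*}

\begin{definition}\label{defi}
Let $u_0\in H$, $g\in L^2(\om_T)$ and $\tau\in L^2(\Gamma_s\times(0,T))$. A function $u\in\cE_T$ is a weak solution of \eqref{PE}--\eqref{BC} if, for every $\chi\in\cV$ and a.e.\ $t\in(0,T)$,
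\[
\int_\om(u(t)-u_0)\chi+\int_0^t\fa(u,\chi)=\int_0^t\Big(\fb(u,u,\chi)+\int_\om g\chi+\int_{\Gamma_s}\tau\chi\Big).
\]
\end{definition}

Global weak solutions were constructed by Lions, Temam and Wang \cite{LTW1,LTW2}; see \cite{AG} for vanishing depth and \cite{PTZ} for a survey. For $H^1$ data in sufficiently regular basins of positive depth, strong solutions are global even in three dimensions, by Cao--Titi \cite{CT} and, for a no-slip bottom, Kukavica--Ziane \cite{KZ}. Uniqueness of weak solutions is a different matter, already in two dimensions. Since $w$ is one horizontal derivative rougher than $u$, the argument used for the planar Navier--Stokes equations does not close.

For a long time uniqueness was known only under extra regularity. Bresch, Guill\'en-Gonz\'alez, Masmoudi and Rodr\'iguez-Bellido \cite{BGMR} and Bresch, Kazhikhov and Lemoine \cite{BKL} assumed additional vertical regularity, and \cite{BKL} singles out the no-slip bottom as an open case; see also Ju \cite{Ju}. Continuous data were treated by Kukavica, Pei, Rusin and Ziane \cite{KPRZ}, and a class of discontinuous data by Li and Titi \cite{LT}. Very recently Li, Liu, Titi and Wang \cite{LLTW} proved uniqueness of two-dimensional Leray--Hopf solutions for arbitrary $L^2$ data in a periodic channel with stress-free walls. This is the closest result to ours.

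A no-slip bottom brings a new difficulty. If $h$ is constant, integrating \eqref{PE} over a water column gives
\[
hp_x=u_z|_{z=0}-u_z|_{z=-h}-\p_x\int u^2\,dz+\int g\,dz .
\]
With stress-free walls the two boundary terms vanish and the pressure is explicit. With \eqref{BC} the pressure contains the bottom stress, which is not a function at the energy level. Moreover, one cannot reflect across the bottom, $u_z$ has no homogeneous boundary condition there, and for a Lipschitz depth there is no $H^2$ theory to fall back on. To our knowledge, uniqueness for $L^2$ data has remained open under \eqref{BC}, even for a flat bottom.

\subsection{Methodology}
Our starting point is an idea of Chen, Liang, Wang and Xu \cite{CLWX} from their work on the energy equality for compressible flows. They decouple the width of the boundary cut-off from the mollification scale. The mollification is removed first, so the cut-off errors involve the true velocity and Hardy's inequality applies to them. We use this idea twice.

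\medskip
\noindent{\it Test functions.} We mollify vertically at relative scale $\ep$ and cut off at relative height $\de$ above the bottom. The cut-off is corrected so that it is symmetric and annihilates the pressure. The limits $\ep\to0$ and then $\de\to0$ give an energy identity with an arbitrary weight depending on $(x,t)$.

\medskip
\noindent{\it The stream function.} Let $v$ be the difference of two solutions, $U$ their average, and $\phi=\int_0^zv\,dz'$. The dangerous term in the energy estimate for $v$ is $\int\phi\,(U_xv_z-U_zv_x)$, so it suffices to bound $\phi$ in $L^\infty$. This way of writing a drift with a bounded stream function is classical; see \cite{Os}. In the equation for $\phi$, the vertical velocity of $U$ occurs only as a vertical drift. Hence it does not act on barriers that depend on $(x,t)$ alone.

\medskip
\noindent{\it Boundary production in the pressure.} The equation for $\phi$ contains the pressure gradient, which we remove by means of its one-dimensional heat potential. To bound this potential we split the heat kernel into dyadic pieces and give each piece its own cut-off width. Hardy's inequality controls the production at the bottom for every width.

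\medskip
\noindent{\it Weighted energy.} The energy norm misses the required $L^\infty$ bounds by a logarithm. We gain a power of the scale by weighting the energy with a power of a backward heat kernel, in the spirit of \cite{CKN}. All local estimates are uniform in the depth, which is why shores are allowed.

\subsection{Main results}

\begin{theorem}\label{t1}
Let $h$ be Lipschitz on $[0,L]$ and positive on $(0,L)$, and let $\alpha\ge0$. For every $u_0\in H$, $g\in L^2(\om_T)$ and $\tau\in L^2(\Gamma_s\times(0,T))$, problem \eqref{PE}--\eqref{BC} has at most one weak solution. This solution belongs to $C([0,T];H)$ and satisfies \eqref{energy} for all $t\in[0,T]$.
\end{theorem}

\begin{remark}
No energy inequality is assumed. Existence follows from the usual Galerkin method \cite{LTW2,PTZ}, so there is exactly one weak solution.
\end{remark}

\begin{remark}
The Appendix extends the uniqueness statement to the two-dimensional ocean model with Coriolis force, temperature and salinity.
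\end{remark}

\begin{remark}
The proof does not use \cite{LLTW}, and our comparison with that paper concerns its statement only. We claim no priority for ingredients that already apply in the stress-free channel. What is new is the no-slip condition, together with rough topography and shores.
\end{remark}

Section \ref{sec2} contains the approximation, the energy identity and the weighted norms. Theorem \ref{t1} is proved in Section \ref{sec3}.

\section{Preliminaries}\label{sec2}

We first remove the side walls. Extend $h$ evenly, and $u,u_0,g,\tau$ oddly, to $x\in\T=\R/2L\mathbb Z$. Define $\om$, $\Gamma_s=\{h>0\}\times\{0\}$ and the function spaces accordingly. The extension of a weak solution is a weak solution. Indeed, the even part of a test function contributes nothing, by parity. The odd part is smooth and vanishes at $x=0,L$, so it can be cut off near these points with an error that tends to zero in each term of Definition \ref{defi}.

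Thus in Sections \ref{sec2} and \ref{sec3} we have $x\in\T$, and $h\ge0$ is Lipschitz on $\T$. Unless indicated otherwise, constants $C$ depend only on $h$, $L$ and $\alpha$.

\subsection{Hardy's inequality on columns}
Let $d=z+h(x)$ be the height above the bottom. We use the column norms
\[
[f]_0=\Big(\int_{-h}^0|f|^2dz\Big)^{1/2},\qquad [f]_1=[\na f]_0,
\]
which are functions of $x$, or of $(x,t)$.

\begin{lemma}\label{hardy}
For $f\in V$ and a.e.\ $x$,
\begin{gather}
[f/d]_0+[\sw(f)/d]_0\le4[f]_1,\qquad [f]_0\le 2h[f]_1,\label{H1}\\
\sup_z|f|^2\le2[f]_0[f]_1,\qquad \sup_z\big(|f|+|\sw(f)|\big)\le2h^{1/2}[f]_1.\label{H2}
\end{gather}
For $f\in\cE_T$, with norms taken over space and time,
\begin{equation}\label{H3}
\|[f]_0\|_{L^6}+\big\|\sup_z|f|\big\|_{L^3}+\|f\|_{L^4}\le C\big(\|f\|_{L^\infty_tL^2}+\|\na f\|_{L^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\int f_x\,dz=\p_x\int f\,dz=0$, we have $f=\int_{-h}^zf_z$ and $\sw(f)=-\int_{-h}^zf_x$. The one-dimensional Hardy and Cauchy--Schwarz inequalities give \eqref{H1} and \eqref{H2}. Next, $|\p_x[f]_0|\le[f]_1$ and $[f]_0\le C[f]_1$. Hence $\sup_x[f]_0^2\le C\|f\|_2\|\na f\|_2$ and $\int[f]_0^6\,dx\le C\|f\|_2^4\|\na f\|_2^2$. This bounds the first term in \eqref{H3}. The other two follow from \eqref{H2}, from $\int f^4dz\le2[f]_0^3[f]_1$, and from H\"older's inequality.
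\end{proof}

In particular,
\begin{equation}\label{bbound}
|\fb(U,f,\chi)|\le C\|f\|_4\big(\|U\|_4\|\chi_x\|_2+\|\na U\|_2\|d\chi_z\|_4\big).
\end{equation}
So the natural space of test functions is $V_*=\{\chi\in V:\ d\chi_z\in L^4(\om)\}$, with norm $\|\na\chi\|_2+\|d\chi_z\|_4$.

\subsection{Mollification and boundary cut-off}
Fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Fix also an even mollifier $j\ge0$ supported in $(-1,1)$. For $0<\ep<\de<1/4$ put
\[
J_\ep f(x,z)=\int j(s)f(x,z-\ep h(x)s)\,ds,
\]
where $f$ is reflected evenly across $z=0$, and
\[
\eta_\de=\eta\Big(\frac d{\de h}\Big),\qquad c_\de f=\frac{\int\eta_\de f\,dz}{\int\eta_\de\,dz},\qquad P_\de f=\eta_\de\,(f-c_\de f),\qquad S=J_\ep P_\de J_\ep .
\]

\begin{proposition}\label{approx}
{\rm(i)} $S$ is a bounded, symmetric, nonnegative operator on $H$. It commutes with multiplication by functions of $x$, is bounded on $V$, and satisfies $\|d\,\p_zSf\|_4\le C\ep^{-1}\|f\|_4$.

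{\rm(ii)} As operators on $H$ and on $V$, $S\to P_\de$ strongly as $\ep\to0$, and $P_\de\to I$ strongly as $\de\to0$.

{\rm(iii)} $\cV$ is dense in $H$, in $V$ and in $V_*$.
\end{proposition}

\begin{proof}
We begin with the shores. Suppose that $f$ vanishes outside $\om$, is locally $H^1$ over $\{h>0\}$, and has $\na f\in L^2$. Then $f/h\in L^2$ by the vertical Poincar\'e inequality. Since $|\p_x\eta(kh)|\le Ch^{-1}\one_{\{h\le2/k\}}$, it follows that $f\in H^1(\{z<0\})$ and
\begin{equation}\label{shore}
\eta(kh)f\to f\quad\text{in }H^1\text{ as }k\to\infty .
\end{equation}

The operator $J_\ep$ is symmetric and preserves column integrals. It is an average of compositions with measure-preserving shears that tend to the identity in the Lipschitz norm. So $J_\ep\to I$ strongly on $L^2$, $L^4$ and $H^1$. The operator $P_\de$ is symmetric, nonnegative, and uniformly bounded on $L^2$ and $L^4$. Moreover, $P_\de f$ has zero column integrals and vanishes for $d\le\de h$. As $\ep<\de$, $S$ maps $H$ into $H$. The $L^4$ bound in (i) follows by differentiating the kernel of $J_\ep$.

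Let $D=\p_x+(zh'/h)\p_z$ be the $x$-derivative at fixed $z/h$. On $\om$ we have $|Df-f_x|\le C|f_z|$, and
\[
DP_\de f=P_\de Df,\qquad \p_zP_\de f=\eta_\de f_z+(\p_z\eta_\de)(f-c_\de f).
\]
Hence, for fixed $\de$, $P_\de$ is bounded from $\{f\in H^1:f=0\text{ for }z<-2h\}$ into $V$. This proves (i) and the first limit in (ii).

If $f$ has zero column integrals, then $|c_\de f|\le2h^{-1}\int_{d<2\de h}|f|\,dz$. Therefore
\begin{equation}\label{cde}
\|c_\de f\|_{L^q(\om)}\le C\de^{1-1/q}\|f\|_q\quad(q=2,4),\qquad |c_\de f|\le C\de^{3/2}h^{1/2}[f/d]_0 .
\end{equation}
Thus $P_\de\to I$ on $H$. For $f\in V$ we have $Df\in H$, so $DP_\de f\to Df$ in $L^2$. Since $|\p_z\eta_\de|\le Cd^{-1}\one_{\{\de h\le d\le2\de h\}}$, Hardy's inequality \eqref{H1} and \eqref{cde} give
\[
\|(\p_z\eta_\de)(f-c_\de f)\|_2\le C\|f/d\|_{L^2(\{d\le2\de h\})}+C\de\|\na f\|_2\to0 .
\]
This proves (ii). If $f\in V_*$, then also $d\,\p_zP_\de f\to df_z$ in $L^4$, because $d\,\p_z\eta_\de$ is bounded and has shrinking support.

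Finally, $P_\de(\eta(kh)f)$ has compact support in $\om\cup\Gamma_s$ and approximates $f$ in each of the three spaces. An ordinary mollification of its even extension preserves the zero column integrals. This proves (iii).
\end{proof}

\subsection{Commutator estimate and energy identity}
We use the DiPerna--Lions commutator lemma in one dimension.

\begin{lemma}[{\cite{DL}, \cite[Lemma 2.3]{Li}}]\label{comm}
Let $w\in H^1(\R)$, $f\in L^4(\R)$, and let $j_\lambda=\lambda^{-1}j(\cdot/\lambda)$. Then $\p_z\big(j_\lambda*(wf)-w\,(j_\lambda*f)\big)$ is bounded in $L^{4/3}(\R)$ by $C\|w_z\|_2\|f\|_4$, uniformly in $\lambda$, and tends to zero in $L^{4/3}(\R)$ as $\lambda\to0$.
\end{lemma}

\begin{proposition}\label{ident}
Let $U,f\in\cE_T$, $f_0\in H$ and $G\in L^2(0,T;V')$. Assume that for every $\chi\in\cV$ and a.e.\ $t$,
\begin{equation}\label{lin}
\int_\om(f(t)-f_0)\chi+\int_0^t\fa(f,\chi)=\int_0^t\big(\fb(U,f,\chi)+\langle G,\chi\rangle\big).
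\end{equation}
Then $f\in C([0,T];H)$, $f(0)=f_0$, and for every smooth $\omega=\omega(x,t)$ and every $t$,
\begin{equation}\label{wid}
\frac12\int_\om\omega f^2\,\Big|_0^t+\int_0^t\fa(f,\omega f)=\int_0^t\Big(\frac12\int_\om(\omega_t+U\omega_x)f^2+\langle G,\omega f\rangle\Big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{H3}, \eqref{bbound} and Proposition \ref{approx}(iii), $f$ has a weakly continuous representative with $f(0)=f_0$, and \eqref{lin} holds for all $\chi\in V_*$. Moreover,
\[
|\langle f_t,\chi\rangle|\le q_1(t)\|\na\chi\|_2+q_2(t)\|d\chi_z\|_4,\qquad q_1\in L^2(0,T),\quad q_2\in L^{4/3}(0,T).
\]
Reflect $f$ evenly at $t=0$ and $t=T$, and mollify it in time. The mollifications $f^k$ converge to $f$ in $L^2V\cap L^4(\om_T)$. By Proposition \ref{approx}(i), both $\int(f^k-f^l)S(f^k-f^l)$ and its time derivative tend to zero in $L^1(0,T)$. Hence $S^{1/2}f^k\to S^{1/2}f$ in $C([0,T];H)$, and
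\begin{equation}\label{resolved}
\frac12\int_\om\omega fSf\,\Big|_0^t+\int_0^t\fa(f,\omega Sf)=\int_0^t\Big(\frac12\int_\om\omega_tfSf+\fb(U,f,\omega Sf)+\langle G,\omega Sf\rangle\Big).
\end{equation}

We send $\ep\to0$ and then $\de\to0$. Proposition \ref{approx}(ii) lets us replace $Sf$ by $f$ everywhere except in the vertical part of $\fb$. To treat that part, extend $w=\sw(U)$ oddly across $z=0$, and put $f^\ep=J_\ep f$ and $c=c_\de f^\ep$. On each column,
\[
\int wf\,\p_zSf\,dz=-\int\p_z(wf^\ep)P_\de f^\ep\,dz-\int r_\ep P_\de f^\ep\,dz,
\]
where $r_\ep$ is the commutator of Lemma \ref{comm} with $\lambda=\ep h(x)$. By dominated convergence $r_\ep\to0$ in $L^{4/3}(\om_T)$, so its contribution vanishes. Since $w_z=-U_x$, the first integral on the right equals
\[
\int U_x\,\eta_\de\Big(\frac12(f^\ep-c)^2+c\,(f^\ep-c)\Big)dz+\frac12\int w\,(\p_z\eta_\de)(f^\ep-c)^2\,dz .
\]
Multiply by $\omega$ and integrate in $(x,t)$. We may let $\ep\to0$, because $f^\ep\to f$ in $L^4$. As $\de\to0$, we have $c_\de f\to0$ in $L^4$ by \eqref{cde}, and $w\,\p_z\eta_\de\to0$ in $L^2$ because $w/d\in L^2$. The double limit is therefore $\frac12\iint\omega U_xf^2$.

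The horizontal part of $\fb$ tends to
\[
\iint fU(\omega f)_x=\frac12\iint(U\omega_x-\omega U_x)f^2.
\]
Adding the two parts gives \eqref{wid}. With $\omega=1$ it shows that $\|f(t)\|_2$ is continuous, so $f\in C([0,T];H)$.
\end{proof}

Taking $U=f=u$ and $\omega=1$ proves the last assertion of Theorem \ref{t1}.

\subsection{Weighted norms and heat potentials}
From now on $T\le\min\{1,L^2\}$. Let $K(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}\one_{\{t>0\}}$, and let $K_\T$ be its periodization in $x$. For $y\in\T$ and $0<s\le2T$ define
\[
m(x,t)=m_{y,s}(x,t)=\big(\sqrt s\,K_\T(x-y,s-t)\big)^{1/4},\qquad0\le t<s .
\]
Since $m^4$ solves the backward heat equation, a direct computation gives
\begin{equation}\label{weight}
\begin{gathered}
(\p_t+\p_x^2)m^2=-4m_x^2,\qquad \|m\|_{L^6(\T\times(0,s))}\le Cs^{1/4},\\
m(x,0)\le Ce^{-\operatorname{dist}(x,y)^2/(32s)} .
\end{gathered}
\end{equation}
For $t_*\in(0,s)$ with $t_*\le T$ put
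\[
X(f)=\|mf\|_{L^\infty(0,t_*;L^2)}+\|m\na f\|_{L^2(\om_{t_*})}+\|m_xf\|_{L^2(\om_{t_*})},\qquad N_T(f)=\sup_{y,s,t_*}X(f).
\]

Column norms are regarded as periodic functions of $x\in\R$ that vanish for $t<0$. For $Y=(x,t)$ with $0<t\le T$, and for $r>0$, let
\[
Q_r(Y)=(x-r,x+r)\times(t-r^2,t),\qquad \mu=(r/\sqrt t)^{1/4}+(r/\sqrt t)^{1/2}.
\]
Let $k_\gamma(x,t)=t^{-\gamma/2}e^{-x^2/8t}\one_{\{t>0\}}$. In what follows, $*$ denotes convolution in $(x,t)\in\R^2$.

\begin{lemma}\label{morrey}
For $f\in\cE_T$ and all $Y$ and $r$ as above,
\begin{equation}\label{M1}
\|[f]_1\|_{L^2(Q_r(Y))}+\|[f]_0\|_{L^6(Q_r(Y))}\le C\mu N_T(f).
\end{equation}
If $\varrho(x,t)\ge0$ vanishes for $t<0$, and $1\le\gamma\le5/2$, then
\begin{equation}\label{M2}
k_\gamma*\varrho\,(Y)\le C\sum_{r\in2^{\mathbb Z}}r^{-\gamma}(1+r/\sqrt t)^{-10}\|\varrho\|_{L^1(Q_r(Y))}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r\le\sqrt t$. On $Q_r(Y)$ the weight $m=m_{x,t+r^2}$ is at least $c(\sqrt t/r)^{1/4}$. Applying \eqref{H3} to $mf$ on $(0,t)$ gives \eqref{M1}. If $r>\sqrt t$, cover $Q_r(Y)\cap\{t'>0\}$ by $Cr/\sqrt t$ cylinders $Q_{\sqrt t}(x_i,t)$.

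For \eqref{M2}, let $Y'=(x',t')\in Q_r(Y)\setminus Q_{r/2}(Y)$ with $t'>0$. Put $\ell=\max\{\sqrt{t-t'},|x-x'|\}\ge r/2$. Then
\[
k_\gamma(Y-Y')\le C\ell^{-\gamma}\big(\sqrt{t-t'}/\ell\big)^{10}\le Cr^{-\gamma}(1+r/\sqrt t)^{-10}.
\]
Summing over these shells proves the claim.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec3}

We allow two different forces, since the Appendix requires this.

\begin{proposition}\label{stab}
Let $u_1,u_2$ be weak solutions with the same $u_0$ and $\tau$, and with forces $g_1,g_2\in L^2$. Let $\phi=\int_0^z(u_1-u_2)\,dz'$. Then, for all sufficiently small $T>0$,
\[
\|\phi\|_{L^\infty(\om_T)}\le C\|g_1-g_2\|_{L^2(\om_T)}.
\]
\end{proposition}

Theorem \ref{t1} follows. If $g_1=g_2$, the two solutions agree on a short time interval. They are continuous in $H$, so the maximal interval of agreement is closed. If it ended before the final time, we could apply the proposition again at its endpoint.

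The proposition is proved in three steps. Throughout,
\[
v=u_1-u_2,\quad U=\tfrac12(u_1+u_2),\quad w=\sw(U),\quad W=\sw(v)=-\phi_x,\quad \tilde g=g_1-g_2,
\]
and all of these are extended by zero to $t<0$. For $\chi\in V_*$ we have, on $(-\infty,T)$,
\begin{equation}\label{veq}
\frac d{dt}\int_\om v\chi+\fa(v,\chi)=\fb(U,v,\chi)+\fb(v,U,\chi)+\int_\om\tilde g\chi .
\end{equation}

\subsection{Step 1: Weighted energy estimates}

\begin{lemma}\label{small}
We have $N_T(u_i)\to0$ as $T\to0$. If $T$ is small and $\phi\in L^\infty(\om_T)$, then
\begin{equation}\label{Nv}
N_T(v)\le CN_T(U)\|\phi\|_{L^\infty(\om_T)}+C\|\tilde g\|_{L^2(\om_T)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ solve \eqref{lin} with a drift $U'\in\cE_T$ in place of $U$. Take $\omega=m^2$ in \eqref{wid}. By \eqref{weight}, for $t\le t_*$,
\[
\frac12\|mf\|_2^2\,\Big|_0^t+\int_0^t\big(\|m\na f\|_2^2+2\|m_xf\|_2^2\big)\le\int_0^t\Big(\int_\om mm_xU'f^2+\langle G,m^2f\rangle\Big).
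\]
By \eqref{H3}, the cubic term is at most
\[
\|U'\|_{L^4}\|mf\|_{L^4}\|m_xf\|_{L^2}\le C\|U'\|_{L^4(\om_T)}X(f)^2.
\]
Since $m$ is smooth up to $t_*$, $X(f)$ is finite. For small $T$ we absorb the cubic term and obtain
\begin{equation}\label{X}
X(f)^2\le C\|m(\cdot,0)f_0\|_2^2+C\int_0^{t_*}|\langle G,m^2f\rangle| .
\end{equation}
H\"older's inequality in $(x,t)$ with exponents $6,2,3$, together with \eqref{H3} and \eqref{weight}, gives
\begin{equation}\label{force}
\int_0^{t_*}\Big(\int_\om|gm^2f|+\int_{\Gamma_s}|\tau m^2f|\Big)\le CT^{1/4}\big(\|g\|_{L^2}+\|\tau\|_{L^2}\big)X(f).
\end{equation}
With $f=U'=u_i$ we deduce
\[
N_T(u_i)\le C\sup_{y\in\T,\ s\le2T}\|m_{y,s}(\cdot,0)u_0\|_2+CT^{1/4}\big(\|g_i\|_{L^2}+\|\tau\|_{L^2}\big).
\]
The right side tends to zero with $T$, by the last bound in \eqref{weight} and the absolute continuity of $\int u_0^2$.

Now suppose that $\phi$ is bounded. It vanishes on $\Gamma_s$, so for $\chi\in\cV$,
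\[
\fb(v,U,\chi)=\int_\om U(\phi_z\chi_x-\phi_x\chi_z)=\int_\om\phi\,(U_x\chi_z-U_z\chi_x).
\]
The last expression defines an element $G_0\in L^2(0,T;V')$, and
\[
\int_0^{t_*}|\langle G_0,m^2v\rangle|\le C\|\phi\|_{L^\infty}X(U)X(v).
\]
Apply \eqref{X} and \eqref{force} with $f=v$, $f_0=0$, $U'=U$ and $G=G_0+\tilde g$. This gives \eqref{Nv}.
\end{proof}

From now on $T$ is so small that $N_T(u_1),N_T(u_2)\le1$. Then $N_T(U)\le1$ and
\[
M:=N_T(v)+\|\tilde g\|_{L^2(\om_T)}<\infty .
\]
We may assume $M>0$. Our goal is the bound $\|\phi\|_{L^\infty}\le CM$. Introduce the following functions of $(x,t)$:
\[
F=[U]_1[v]_0+[U]_0[v]_1+[\tilde g]_0,\qquad b=(2[U]_0[U]_1)^{1/2},\qquad \Psi=k_{5/2}*[v]_1+k_2*F .
\]
Note that $|U|\le b$ by \eqref{H2}.

\begin{lemma}\label{pot}
On bounded subsets of $\R\times(-\infty,T)$ we have $F\in L^{3/2}$, $b\in L^3$ and $\Psi\in L^2$. Moreover, for $t\le T$,
\[
k_{3/2}*[v]_1+k_1*F+k_1*(b\Psi)\le CM,\qquad k_{3/2}*[U]_1+k_1*b^2\le C .
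\]
\end{lemma}

\begin{proof}
Write $Q_r=Q_r(Y)$, so that $|Q_r|=2r^3$. By \eqref{M1} and H\"older's inequality,
\[
\|F\|_{L^{3/2}(Q_r)}\le C\mu^2M,\qquad \|b^2\|_{L^{3/2}(Q_r)}\le C\mu^2 .
\]
For the term $[\tilde g]_0$ we used $|Q_r|^{1/6}\le C(r/\sqrt t)^{1/2}$ when $r\le\sqrt t$, and the covering from Lemma \ref{morrey} otherwise. Therefore
\begin{equation}\label{L1}
\|[v]_1+M[U]_1\|_{L^1(Q_r)}\le Cr^{3/2}\mu M,\qquad \|F+Mb^2\|_{L^1(Q_r)}\le Cr\mu^2M .
\end{equation}
Inserting \eqref{L1} into \eqref{M2} gives all the bounds that do not involve $\Psi$.

We claim that
\begin{equation}\label{Psi}
\|\Psi\|_{L^2(Q_r)}\le Cr^{1/2}(1+\mu)^2M .
\end{equation}
Split $[v]_1$ and $F$ into their parts inside and outside $Q_{2r}$. The inner parts satisfy \eqref{Psi} by Young's inequality, because
\[
\|k_{5/2}\one_{\{t<4r^2\}}\|_{L^1}+\|k_2\one_{\{t<4r^2\}}\|_{L^{6/5}}\le Cr^{1/2}.
\]
The outer parts vanish on $Q_r(Y')$ for each $Y'\in Q_r$. By \eqref{M2} and \eqref{L1} at $Y'$, they contribute at most $CM\sum_{r'\in2^{\mathbb Z},\,r'>r}1/r'\le CM/r$ to $\Psi(Y')$. This proves \eqref{Psi}.

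By \eqref{L1} and \eqref{Psi}, $\|b\Psi\|_{L^1(Q_r)}\le Cr\mu(1+\mu)^2M$. One more application of \eqref{M2} finishes the proof.
\end{proof}

\subsection{Step 2: The pressure}
Call $\chi(x,z,t)$ \emph{admissible} if it is Lipschitz, vanishes below the bottom, and vanishes for $(x,t)$ outside a compact subset of $\{h>0\}\times(-\infty,T)$. For such $\chi$ set
\[
\cR(\chi)=\int\!\!\int_\om\Big(v\chi_t-\na v\cdot\na\chi+2Uv\chi_x+(wv+WU)\chi_z+\tilde g\chi\Big)-\alpha\int\!\!\int_{\Gamma_s}v\chi .
\]
By \eqref{veq} and a mollification in time, $\cR(\chi)=0$ whenever $\int\chi\,dz=0$. Hence
\[
\Big\langle\Pi,\int_{-h}^0\chi\,dz\Big\rangle=\cR(\chi)
\]
defines a distribution $\Pi$ on $\{h>0\}\times(-\infty,T)$. It is the difference of the two pressure gradients.

For $\rho\in C_c^\infty(\om\times(-\infty,T))$, take $\chi=\int_{-h}^z\rho\,dz'$. Then $\int f\chi\,dz=-\int(\int_0^zf)\rho\,dz$ for every integrable $f$. We obtain, in the sense of distributions,
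\begin{equation}\label{phieq}
\cL\phi:=\phi_t-\Delta\phi-U\phi_x+w\phi_z=-z\Pi+\int_0^z\big(\tilde g-2(Uv)_x\big)dz'+\alpha v|_{z=0}.
\end{equation}

Fix $x_0$ with $h(x_0)>0$, and fix $t_0\in(0,T]$. Put $R=c_0h(x_0)$ and $Q=Q_R(x_0,t_0)$. Since $h$ is Lipschitz, we can choose $c_0=c_0(h,L)>0$ so that
\begin{equation}\label{Rh}
R<L,\qquad 4R\le h(x)\le CR\quad\text{for }|x-x_0|\le R .
\end{equation}
No constant below depends on $x_0$ or $t_0$. In the next lemma the width $\de$ of the cut-off is free.

\begin{lemma}\label{press}
Let $\xi(x,t)$ be smooth, with compact support in $\overline Q\cap\{t<t_0\}$. For every $\de\in(0,R]$,
\[
R\,|\langle\Pi,\xi\rangle|\le C\iint\Big(\de^{-1/2}\big(|\xi|+\de|\xi_x|+\de^2|\xi_t|\big)[v]_1+|\xi|F\Big)\,dx\,dt .
\]
\end{lemma}

\begin{proof}
Let $e=\eta(d/\de)$. On the support of $\xi$ we have $\int e\,dz=h-c_1\de\ge h/2$, where $c_1=\int_0^2(1-\eta)$. Put $q=\xi/(h-c_1\de)$ and $\chi=qe$. Then $\chi$ is admissible, $\langle\Pi,\xi\rangle=\cR(\chi)$, and
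\[
R|q|\le C|\xi|,\qquad R|q_t|\le C|\xi_t|,\qquad R|q_x|\le C(|\xi_x|+|\xi|/\de).
\]
Also $|\na e|\le C\de^{-1}\one_{\{\de\le d\le2\de\}}$.

Both $v$ and $v_x$ have zero column integrals. Hence only the layer $d\le2\de$ contributes to the linear terms, and \eqref{H1} gives
\begin{align*}
\Big|\int v\chi_t\,dz\Big|&=|q_t|\,\Big|\int v(1-e)\,dz\Big|\le C\de^{3/2}|q_t|[v]_1,\\
\Big|\int\na v\cdot\na\chi\,dz\Big|&\le|q_x|\,\Big|\int v_x(1-e)\,dz\Big|+|q|\int|\na v||\na e|\,dz\\
&\le C\big(\de^{1/2}|q_x|+\de^{-1/2}|q|\big)[v]_1 .
\end{align*}
For the vertical flux we use Hardy's inequality once more:
\[
\Big|\int(wv+WU)\chi_z\,dz\Big|\le C|q|\big([w/d]_0[v]_0+[W/d]_0[U]_0\big)\le C|q|F .
\]
After an integration by parts in $x$, the terms $2Uv\chi_x+\tilde g\chi$ also contribute at most $C|q|F$ per column. Finally, by \eqref{H2}, the surface term is at most $C|q|[v]_1\le C\de^{-1/2}|q|[v]_1$.
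\end{proof}

Choose a smooth function $\kappa(x,t)\in[0,1]$ that equals one on $Q_{R/2}(x_0,t_0)$, vanishes if $|x-x_0|\ge R$ or $t\le t_0-R^2$, and satisfies $R|\kappa_x|+R^2(|\kappa_{xx}|+|\kappa_t|)\le C$. On $\R\times(-\infty,t_0)$ define
\[
\theta=K*(\kappa\Pi),\qquad\text{so that}\qquad\theta_t-\theta_{xx}=\kappa\Pi,\quad\theta=0\ \text{ for }t<t_0-R^2 .
\]

\begin{lemma}\label{theta}
The distributions $\theta$ and $\theta_x$ are functions, and $R|\theta|\le CM$, $R|\theta_x|\le C\Psi$.
\end{lemma}

\begin{proof}
Take $0\le\zeta\in C_c^\infty(1,16)$ with $\sum_{r\in2^{\mathbb Z}}\zeta(t/r^2)=1$ for $t>0$, and let $K_r=K\zeta(t/r^2)$. Then $\theta=\sum_r\theta_r$ in the sense of distributions, where
\[
\theta_r(Y)=\langle\Pi,\kappa K_r(Y-\cdot)\rangle .
\]
Only scales $r<R$ contribute. For $i\in\{0,1\}$, the function $\xi=\kappa\,(\p_x^iK_r)(Y-\cdot)$ satisfies
\[
|\xi|+r|\xi_x|+r^2|\xi_t|\le C\big(k_{1+i}\one_{\{r^2<t<16r^2\}}\big)(Y-\cdot).
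\]
Apply Lemma \ref{press} with $\de=r$ and sum over $r$. The result is
\[
R\sum_r|\p_x^i\theta_r|\le C\big(k_{3/2+i}*[v]_1+k_{1+i}*F\big).
\]
For $i=0$ the right side is at most $CM$, by Lemma \ref{pot}. For $i=1$ it equals $C\Psi$.
\end{proof}

\subsection{Step 3: The maximum principle}
We work in $\mathcal O\times(-\infty,t_0)$, where $\mathcal O=\om\cap\{|x-x_0|<R\}$. Set
\[
\Phi=\kappa\phi+z\theta .
\]
By \eqref{phieq}, the pressure cancels in $\cL\Phi$:
\begin{align*}
\cL\Phi={}&\kappa\int_0^z\big(\tilde g-2(Uv)_x\big)dz'+\alpha\kappa v|_{z=0}\\
&+(\kappa_t-\kappa_{xx}-U\kappa_x)\phi-2\kappa_x\phi_x-zU\theta_x+w\theta .
\end{align*}
Lemma \ref{hardy} and \eqref{Rh} give
\begin{gather*}
|\phi|\le CR^{1/2}[v]_0\le CR^{3/2}[v]_1,\\
|v|+|\phi_x|\le CR^{1/2}[v]_1,\qquad |U|+|w|\le CR^{1/2}[U]_1 .
\end{gather*}
Combining these bounds with $|U|\le b$ and Lemma \ref{theta}, we get
\begin{equation}\label{LPhi}
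|\cL\Phi|\le E(x,t):=C\one_Q\Big(F+b\Psi+R^{-1/2}\big([v]_1+M[U]_1\big)\Big).
\end{equation}

We next build a barrier that does not depend on $z$. Let
\[
\varrho=\one_Qb^2+E/M,\qquad B=K*\varrho .
\]
We have $K\le k_1$, and $R^{-1/2}K\le k_{3/2}$ for $0<t\le R^2$. So Lemma \ref{pot} yields $0\le B\le B_*$ for $t<t_0$, with a constant $B_*=B_*(h,L,\alpha)$. The function $\varrho$ lies in $L^{6/5}$ and has compact support. Hence $B_t,B_{xx}\in L^{6/5}$ by maximal regularity for the heat equation. The energy estimate, applied first to $\min\{\varrho,n\}$, gives $\iint_{t<t_0}B_x^2\le B_*\|\varrho\|_{L^1}$.

Choose $C_1$ so that $|z\theta|\le C_1M$ in $\mathcal O$, and set
\[
\Xi=M\big(C_1+e^{B_*}-e^{B_*-B}\big).
\]
Then $C_1M\le\Xi\le CM$, and $\Xi$ is constant for $t<t_0-R^2$. In $Q$,
\[
\Xi_t-\Xi_{xx}=Me^{B_*-B}\big(b^2+B_x^2+E/M\big)\ge b\,|\Xi_x|+E .
\]
Since $\Xi_z=0$ and $|U|\le b$, this shows that $\cL\Xi\ge E$. By \eqref{LPhi}, each of the two functions $Z=\pm\Phi-\Xi$ satisfies
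\begin{equation}\label{Z}
Z_t-\Delta Z\le UZ_x-wZ_z\qquad\text{in }\mathcal O\times(-\infty,t_0).
\end{equation}

We check that \eqref{Z} can be tested with $Z_+$. On bounded time intervals $Z\in L^2H^1(\mathcal O)\cap L^6$. Also $Z_+\le|\kappa\phi|$, so $Z_+\in L^\infty L^2\cap L^2H_0^1(\mathcal O)$ and $Z_+=0$ for $t<t_0-R^2$. The right side of \eqref{Z} is in $L^{4/3}$, because $U,Z_z\in L^4$ and $Z_x,w\in L^2$. Finally, $Z_t\in L^2H^{-1}+L^{6/5}$ by \eqref{LPhi} and the regularity of $B$. Thus a mollification in time justifies the test. Using $w_z=-U_x$ and Ladyzhenskaya's inequality, we find
\[
\frac12\frac d{dt}\|Z_+\|_2^2+\|\na Z_+\|_2^2\le-\int_{\mathcal O}U_xZ_+^2\le C\|U_x\|_2\|Z_+\|_2\|\na Z_+\|_2 .
\]
Gronwall's lemma gives $Z_+=0$. Hence $|\phi|\le\Xi+|z\theta|\le CM$ over $Q_{R/2}(x_0,t_0)$. Since $(x_0,t_0)$ was arbitrary,
\begin{equation}\label{sup}
\|\phi\|_{L^\infty(\om_T)}\le C\big(N_T(v)+\|\tilde g\|_{L^2(\om_T)}\big)<\infty .
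\end{equation}

In particular \eqref{Nv} applies. Inserting it into \eqref{sup}, we obtain
\[
\|\phi\|_{L^\infty(\om_T)}\le CN_T(U)\|\phi\|_{L^\infty(\om_T)}+C\|\tilde g\|_{L^2(\om_T)}.
\]
By Lemma \ref{small}, $CN_T(U)\le1/2$ for small $T$. This proves Proposition \ref{stab}, and with it Theorem \ref{t1}. \qed

\appendix

\section{Application to the rotating and stratified ocean}

We return to the basin over $(0,L)$ and assume in addition that $\om$ is a Lipschitz domain. This allows side walls as well as wedge-shaped shores. Let $\vartheta^0$ be the velocity component normal to the section, and let $\vartheta^1,\vartheta^2$ be the temperature and the salinity. With a linear equation of state, the two-dimensional ocean model (see \cite{PTZ}) consists of \eqref{PE}--\eqref{BC} with the force
\begin{equation}\label{A1}
g=\bar g+f_c\vartheta^0+\int_z^0\p_x(\beta_1\vartheta^1+\beta_2\vartheta^2)\,dz',
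\end{equation}
coupled, for $i=0,1,2$, to
\begin{equation}\label{A2}
\left\{\begin{aligned}
&\p_t\vartheta^i+(u,w)\cdot\na\vartheta^i-\operatorname{div}(D_i\na\vartheta^i)=\bar g^i-\one_{\{i=0\}}f_cu,\\
&D_i\na\vartheta^i\cdot n+\alpha_i\vartheta^i=\tau^i\quad\text{on }\Gamma_s,\\
&\vartheta^0=0,\quad D_1\na\vartheta^1\cdot n=D_2\na\vartheta^2\cdot n=0\quad\text{on }\Gamma_b .
\end{aligned}\right.
\end{equation}
Here $f_c,\beta_1,\beta_2\in\R$ and $\alpha_i\ge0$ are constants, the $D_i$ are constant positive definite matrices, and $\bar g,\bar g^i,\tau^i\in L^2$.

Let $\mathcal X_1=\mathcal X_2=H^1(\om)$, and let $\mathcal X_0$ be the subspace of functions that vanish on $\Gamma_b$. In a weak solution, $u$ satisfies Definition \ref{defi}, and $\vartheta^i\in L^\infty L^2\cap L^2\mathcal X_i$ satisfies the weak form of \eqref{A2} with its initial datum for test functions in $\mathcal X_i\cap L^\infty$.

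\begin{theorem}\label{t2}
For any initial data in $H\times L^2(\om)^3$, the system \eqref{PE}, \eqref{BC}, \eqref{A1}, \eqref{A2} has at most one weak solution.
\end{theorem}

\begin{proof}
Take two solutions with the same data, and let $v$ and $\phi$ be as in Section \ref{sec3}. Put $\sigma^i=\vartheta^i_1-\vartheta^i_2$, extended by zero to $t<0$. The forces \eqref{A1} belong to $L^2(\om_T)$. So Proposition \ref{stab}, with Poincar\'e's inequality for $\sigma^0$, gives for small $T$
\begin{equation}\label{A3}
\|\phi\|_{L^\infty(\om_T)}\le C\sum_i\|\na\sigma^i\|_{L^2(\om_T)}<\infty .
\end{equation}
In this proof $C$ may also depend on the coefficients of the system.

The difference $\sigma^i$ satisfies homogeneous boundary conditions and
\[
\p_t\sigma^i+(u_1,\sw(u_1))\cdot\na\sigma^i-\operatorname{div}(D_i\na\sigma^i)=-(\phi_z,-\phi_x)\cdot\na\vartheta_2^i-\one_{\{i=0\}}f_c\phi_z .
\]
Let $\chi\in\mathcal X_i\cap L^\infty$. Then $\phi\chi\in H_0^1(\om)$, so the Jacobian of $\phi\chi$ and $\vartheta_2^i$ has integral zero. Hence the right side above, tested with $\chi$, is at most
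\[
C\|\phi\|_\infty\big(1+\|\na\vartheta_2^i\|_2\big)\|\na\chi\|_2 .
\]

Let $\Theta_k(0)=0$ and $\Theta_k'(s)=\max\{-k,\min\{s,k\}\}$. Since $\p_t\sigma^i\in L^2\mathcal X_i'+L^1$, a mollification in time allows the bounded test function $\chi=\Theta_k'(\sigma^i)$. The transport term $\int(u_1,\sw(u_1))\cdot\na\Theta_k(\sigma^i)$ vanishes, because the velocity has a stream function in $H_0^1(\om)$. The surface term is nonnegative. Using Young's inequality and letting $k\to\infty$, we obtain
\[
\|\sigma^i\|_{L^\infty(0,T;L^2)}+\|\na\sigma^i\|_{L^2(\om_T)}\le C\big(T^{1/2}+\|\na\vartheta^i_2\|_{L^2(\om_T)}\big)\|\phi\|_{L^\infty(\om_T)} .
\]
The factor in parentheses tends to zero with $T$. In view of \eqref{A3}, $\phi=0$ and $\sigma^i=0$ on a short time interval. All the unknowns are weakly continuous in $L^2$, so the continuation argument given after Proposition \ref{stab} completes the proof.
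\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} P. Az\'erad and F. Guill\'en, Mathematical justification of the hydrostatic approximation in the primitive equations of geophysical fluid dynamics, SIAM J. Math. Anal. \textbf{33} (2001), 847--859.

\bibitem{BGMR} D. Bresch, F. Guill\'en-Gonz\'alez, N. Masmoudi, and M. A. Rodr\'iguez-Bellido, On the uniqueness of weak solutions of the two-dimensional primitive equations, Differential Integral Equations \textbf{16} (2003), 77--94.

\bibitem{BKL} D. Bresch, A. Kazhikhov, and J. Lemoine, On the two-dimensional hydrostatic Navier--Stokes equations, SIAM J. Math. Anal. \textbf{36} (2004/05), 796--814.

\bibitem{CKN} L. Caffarelli, R. Kohn, and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. \textbf{35} (1982), 771--831.

\bibitem{CT} C. Cao and E. S. Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics, Ann. of Math. \textbf{166} (2007), 245--267.

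\bibitem{CLWX} R. M. Chen, Z. Liang, D. Wang, and R. Xu, Energy equality in compressible fluids with physical boundaries, arXiv:1808.06089.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{Ju} N. Ju, Uniqueness of some weak solutions for 2D viscous primitive equations, J. Math. Fluid Mech. \textbf{23} (2021).

\bibitem{KPRZ} I. Kukavica, Y. Pei, W. Rusin, and M. Ziane, Primitive equations with continuous initial data, Nonlinearity \textbf{27} (2014), 1135--1155.

\bibitem{KZ} I. Kukavica and M. Ziane, On the regularity of the primitive equations of the ocean, Nonlinearity \textbf{20} (2007), 2739--2753.

\bibitem{LLTW} J. Li, L. Liu, E. S. Titi, and D. Wang, Uniqueness of Leray--Hopf weak solutions to the two-dimensional viscous primitive equations, arXiv:2610.11339.

\bibitem{LT} J. Li and E. S. Titi, Existence and uniqueness of weak solutions to viscous primitive equations for a certain class of discontinuous initial data, SIAM J. Math. Anal. \textbf{49} (2017), 1--28.

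\bibitem{LTW1} J.-L. Lions, R. Temam, and S. Wang, New formulations of the primitive equations of atmosphere and applications, Nonlinearity \textbf{5} (1992), 237--288.

\bibitem{LTW2} J.-L. Lions, R. Temam, and S. Wang, On the equations of the large-scale ocean, Nonlinearity \textbf{5} (1992), 1007--1053.

\bibitem{Li} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models, Oxford University Press, New York, 1996.

\bibitem{Os} H. Osada, Diffusion processes with generators of generalized divergence form, J. Math. Kyoto Univ. \textbf{27} (1987), 597--619.

\bibitem{PTZ} M. Petcu, R. Temam, and M. Ziane, Some mathematical problems in geophysical fluid dynamics, in Handbook of Numerical Analysis, Vol. XIV, Elsevier, Amsterdam, 2009, 577--750.

\end{thebibliography}
\end{document}
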